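\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{definition}[1][Definition:]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{On bi-Lipschitz transitive geodesic spaces\\ which are not manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact geodesic space of finite dimension with a transitive isometry group is a manifold. Benjamini, Finucane and Tessera asked whether this remains true when isometries are replaced by uniformly bi-Lipschitz homeomorphisms, and whether the Menger curve could be a counterexample. We show that it is one, for a suitable geodesic distance. By a different method we obtain a counterexample which is doubling and has Hausdorff dimension $2$. It follows that the scaling limit of a roughly transitive sequence of bounded degree graphs need not be a manifold, even if the volume exceeds the square of the diameter only by an arbitrarily slowly growing factor.
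\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bi-Lipschitz transitive spaces}

Call a metric space $X$ {\em $L$-transitive} if, given $x,y\in X$, some $L$-bi-Lipschitz homeomorphism of $X$ sends $x$ to $y$. It is {\em uniformly bi-Lipschitz transitive} if this holds for some $L$. When $L=1$, the solution of Hilbert's fifth problem applies: a compact $1$-transitive geodesic space of finite topological dimension is a manifold \cite{MZ}, and its distance is sub-Finsler \cite{B}. This is one ingredient of the theorem of Benjamini, Finucane and Tessera \cite{BFT} that finite vertex transitive graphs whose volume is polynomial in their diameter subconverge, after rescaling, to tori.

The last question of \cite{BFT} is whether any of this rigidity survives for $L>1$. Must a compact, finite dimensional, uniformly bi-Lipschitz transitive geodesic space be a manifold? The Menger curve and the Sierpi\'nski carpet are named there as test cases. Our main result shows that the answer is negative already in dimension one.

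\begin{theoremintro}\label{thm:Menger}
The Menger curve carries a geodesic distance, inducing its usual topology, for which it is $10^4$-transitive.
\end{theoremintro}

Together with a theorem of Anderson recalled in \S\ref{sec:limits}, this settles the one-dimensional case: {\em a compact space of topological dimension one admits a uniformly bi-Lipschitz transitive geodesic distance if and only if it is a circle or a Menger curve.} In particular the carpet admits none.

The proof of Theorem \ref{thm:Menger} gives no bound on the Hausdorff dimension. Since the spaces that arise from graphs of polynomial growth are typically doubling, it is natural to ask the question again under this stronger form of finite dimensionality. The answer is the same.

\begin{theoremintro}\label{thm:doubling}
There exists a compact, doubling, uniformly bi-Lipschitz transitive geodesic space $Y$, of topological and Hausdorff dimension $2$, whose \v Cech cohomology $\check H^1(Y;\Q)$ is infinite dimensional. In particular $Y$ is not a manifold.
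\end{theoremintro}

A few remarks may help to place these statements.
\begin{itemize}
\item If the distance is not required to be geodesic, Cantor sets and solenoids are examples with $L=1$. If infinite dimension is allowed, so is a countable product of circles.
\item Taking products with flat tori, we get counterexamples in every topological dimension $\geq 1$, and doubling ones in every dimension $\geq2$.
\item Our homeomorphisms cannot all belong to a {\em group} of uniformly bi-Lipschitz maps. Such a group would act by isometries for an equivalent geodesic distance, and the space would be a manifold (see \cite{LD1,F}).
\end{itemize}

\subsection{Scaling limits of roughly transitive graphs}

A map $\phi$ between metric spaces is a $(C,K)$-quasi-isometry if its image is $K$-dense and
$$C^{-1}d(x,y)-K\leq d(\phi(x),\phi(y))\leq Cd(x,y)+K$$
for all $x,y$. Following \cite{BFT}, a sequence of finite connected graphs $(X_n)$ is {\em roughly transitive} if there are $C,K$ such that any vertex of any $X_n$ can be sent to any other by a $(C,K)$-quasi-isometry of $X_n$. Its {\em scaling limit} is the Gromov--Hausdorff limit, when it exists, of the graphs rescaled to have diameter $1$.

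It is shown in \cite{BFT} that the scaling limit is a circle when the volume is nearly linear in the diameter. It is also shown there that every compact Riemannian manifold occurs, up to bi-Lipschitz equivalence, and that superquadratic volume does not force subconvergence. We prove that a limit can exist without being a manifold.

\begin{theoremintro}\label{thm:graphs}
(a) There is a roughly transitive sequence of finite graphs whose scaling limit is homeomorphic to the Menger curve.

(b) Let $u$ be a positive function with $u(t)/t^2\to\infty$. There is a roughly transitive sequence of finite graphs $X_n$, of degree at most $12$ and with $|X_n|\leq u(\diam X_n)$, whose scaling limit exists and is not a manifold.
\end{theoremintro}

\subsection{Earlier work and methods}

Bi-Lipschitz transitive geodesic distances on manifolds were studied by Le Donne \cite{LD1,LD2}, who proved in particular that on surfaces they are locally doubling. Freeman \cite{F} considered transitive groups of uniformly bi-Lipschitz maps. In infinite dimension, Hohti \cite{Ho} studied the Lipschitz homogeneity of the Hilbert cube. We are not aware of a published geodesic example of finite dimension which is not a manifold.

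Topological homogeneity of the Menger curve is due to Anderson \cite{A}. Our proof of Theorem \ref{thm:Menger} borrows the back-and-forth scheme, based on maps with connected fibres, which underlies the later treatments of Bestvina \cite{Be} and of Panagiotopoulos and Solecki \cite{PS}. Building geodesic spaces from parallel copies of a graph goes back to Laakso \cite{La}; see also Cheeger and Kleiner \cite{CK}. The difficulty is that a back-and-forth argument normally multiplies the Lipschitz constant at each step. We arrange that on every new edge the speed of our maps is either inherited without loss or reset to a bounded value. The base points are moved only in regions where the maps are constant.

The space $Y$ is an inverse limit of branched double covers of a torus. Such limits are classical in dimension theory, and were used in metric geometry by Kleiner and Schioppa \cite{KS}. Our homeomorphisms are piecewise integral affine, as in Greenberg's geometry \cite{Gr}, and are produced by flips of triangulations. Here the point is to compose maps at many scales in such a way that each point is distorted by at most two of them.

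We have not been able to combine the two constructions: we do not know whether the distance in Theorem \ref{thm:Menger} can be chosen doubling.

\subsection{Organization}

Section \ref{sec:prelim} collects preliminary facts. Theorem \ref{thm:Menger} and part (a) of Theorem \ref{thm:graphs} are proved in Section \ref{sec:Menger}. Theorem \ref{thm:doubling} and part (b) are proved in Section \ref{sec:doubling}. Section \ref{sec:open} lists some questions.

\medskip
\noindent{\bf Note to the reader:} Sections \ref{sec:Menger} and \ref{sec:doubling} are independent. The first uses \S\ref{sec:limits} and \S\ref{sec:metricgraphs}, the second \S\ref{sec:limits} and \S\ref{sec:flips}.

\medskip
\noindent{\bf Notation:} $B(x,\rho)$ always denotes a closed ball.

\section{Preliminaries}\label{sec:prelim}

\subsection{Passing to the limit}\label{sec:limits}

\begin{lemma}\label{lem:AA}
Let $X$ be a compact metric space and $x,y\in X$. Let $F_n,H_n:X\to X$ be $L$-Lipschitz maps such that $H_nF_n$ and $F_nH_n$ tend uniformly to the identity and $H_n(y)\to x$. Then some $L$-bi-Lipschitz homeomorphism of $X$ sends $x$ to $y$.
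\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume that $F_n$ and $H_n$ converge uniformly. The limits are $L$-Lipschitz and inverse to each other, and the second sends $y$ to $x$.
\end{proof}

The next lemma is essentially contained in \cite[\S4.3]{BFT}.

\begin{lemma}\label{lem:graphs}
Let $(X,d)$ be a compact uniformly bi-Lipschitz transitive space, not reduced to a point. Let $t_n\to\infty$, and let $X_n$ be finite graphs which are $(C,K)$-quasi-isometric to $(X,t_nd)$, with $C,K$ independent of $n$. Then $(X_n)$ is roughly transitive, and some subsequence has a scaling limit which is bi-Lipschitz equivalent to $X$. If $X$ is geodesic, such graphs exist.
\end{lemma}

\begin{proof}
Conjugating the homeomorphisms of $X$ by these quasi-isometries gives uniform quasi-isometries of $X_n$, sending any vertex to within bounded distance of any other. Changing one value yields rough transitivity. We have $\diam X_n\asymp t_n$, so the rescaled graphs are $(O(1),o(1))$-quasi-isometric to $X$. By Gromov's compactness criterion they subconverge, and the quasi-isometries subconverge to a bi-Lipschitz homeomorphism.

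For the last claim, take a maximal $1$-separated subset of $(X,t_nd)$ and join two of its points when their distance is at most $3$.
\end{proof}

To recognize the Menger curve we use the following result.

\begin{thmm}[Anderson \cite{A}]
A compact, connected, locally connected metric space of topological dimension one whose homeomorphism group is transitive is homeomorphic to the circle or to the Menger curve.
\end{thmm}

\subsection{Metric graphs}\label{sec:metricgraphs}

A {\em metric graph} $G$ is a finite connected graph whose edges are intervals of positive length, with the path metric. Its {\em girth} is the least length of an embedded circle. A {\em subdivision} is a finite set $V\subset G$ which contains the vertices and cuts $G$ into arcs with distinct endpoints. The closed arcs are the {\em $V$-edges}. The {\em $V$-cells} are the $V$-edges and the points of $V$. A {\em subgraph} $A$ is a connected union of cells of some subdivision. Its {\em size} $|A|$ is its diameter for {\em its own} path metric.

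A continuous map between metric graphs is {\em PL} if, for suitable subdivisions, it sends each edge affinely into an edge, possibly to a single point. The ratio of lengths is its {\em speed} on that edge. A PL map is $L$-Lipschitz exactly when all its speeds are at most $L$.

Let $g:G\to G$ be PL and let $U$ be a subdivision. We say that a subdivision $V$ is {\em adapted} to $(g,U)$ if $g$ is affine on $V$-edges and
\begin{equation}\label{eq:adapted}
\text{if $g(q)$ lies in a $U$-cell $a$, then $g$ maps the smallest $V$-cell containing $q$ into $a$.}
\end{equation}
To obtain one, subdivide until $g$ is affine on edges, and then add the finitely many points of $g^{-1}(U)$ lying on edges where $g$ is not constant. Any refinement of an adapted subdivision is adapted.

Finally, let $A$ be a subgraph which is a union of $U$-cells. We write $\widetilde A$ for the ball of radius $|A|$ in the universal cover of $A$, centred above a point of $U$. It is a finite tree of diameter at most $2|A|$, and it projects onto $A$. If $V\supset U$ and a point of $\widetilde A$ lies above a $V$-cell $b$, then by moving towards the centre, while staying above $b$, it reaches a point above $V\cap b$.

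\subsection{Flips}\label{sec:flips}

A {\em triangulated surface} $T$ is a compact oriented surface $|T|$ obtained by gluing equilateral triangles of the same size along edges, with its path metric. We allow multiple edges, and we allow two sides of one triangle to be glued. We write $T^{(m)}$ for the result of cutting each triangle into $m^2$ equilateral ones.

Two distinct triangles sharing an edge form a rhombus. {\em Flipping} that edge means replacing it by the other diagonal, and making the two new triangles equilateral. This gives a triangulated surface $T'$ and a {\em flip map} $|T|\to|T'|$, which is affine on the rhombus and is the identity elsewhere. It is $\sqrt3$-bi-Lipschitz. For every $m$ it sends the vertices of $T^{(m)}$ onto those of $T'^{(m)}$, since on the rhombus both sets consist of the points with coordinates in $\frac1m\Z$ with respect to two adjacent sides.

A {\em move} is a finite composition of flip maps and simplicial isomorphisms.

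\begin{thmm}[Hatcher \cite{Ha}]
Two triangulations, in the above generalized sense, of a compact connected surface with the same vertex set are related by a finite sequence of flips and an isotopy fixing the vertices and the boundary.
\end{thmm}

Pulling back a triangulation by a homeomorphism, we obtain the form we need.

\begin{lemma}\label{lem:flips}
Let $T,T'$ be connected triangulated surfaces with edges of the same length. Let $\phi:|T|\to|T'|$ be a homeomorphism which sends the vertex set onto the vertex set and is affine on boundary edges. Then some move $|T|\to|T'|$ agrees with $\phi$ on the boundary.
\end{lemma}

\section{Proof of Theorem \ref{thm:Menger}}\label{sec:Menger}

Throughout this section, $L=10^4$ and $\eps_n=10^{-n}$.

\subsection{Main step: reduction to matchings of finite graphs}

The Menger curve will be the completion of an increasing union of metric graphs $G_n$. At the scale $\eps_n$, the following objects play the role of homeomorphisms.

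\begin{definition}
A {\em matching of level $n$} on a metric graph $G$ consists of two $L$-Lipschitz PL maps $f,g:G\to G$ and finitely many pairs of subgraphs $(A_i,B_i)$ such that $\bigcup A_i=\bigcup B_i=G$ and
$$f(A_i)\subset B_i,\qquad g(B_i)\subset A_i,\qquad |A_i|\leq L\eps_n,\qquad |B_i|\leq 200\,\eps_n .$$
It is {\em centred at $(x,y)$} if $f$ is constant on $B(x,\eps_n)$, $g$ is constant on $B(y,\eps_n)$, and $d(g(y),x)\leq\eps_n$.
\end{definition}

Observe that $gf$ and $fg$ move points by at most $L\eps_n$.

\begin{proposition}\label{prop:tower}
There are metric graphs $[0,1]=G_0\subset G_1\subset\cdots$, and finite sets $\M_n$ of matchings of level $n$ on $G_n$, such that for every $n$:
\begin{enumerate}
\item[(i)] the girth of $G_n$ is at least $10\eps_n$;
\item[(ii)] for every $(x,y)\in G_n\times G_n$, some member of $\M_n$ is centred at $(x,y)$;
\item[(iii)] there is a $1$-Lipschitz retraction $r:G_{n+1}\to G_n$ moving points by at most $6\eps_n$.
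\end{enumerate}
Moreover $G_1$ has a point of valence at least $3$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Menger} and Theorem \ref{thm:graphs}(a), given the proposition]
By (iii), the inclusions $G_n\subset G_{n+1}$ are isometric. Let $X$ be the completion of $\bigcup G_n$. Composing the retractions gives $1$-Lipschitz retractions $R_n:X\to G_n$ which move points by at most $7\eps_n$. Hence $X$ is compact. It is the Hausdorff limit of the geodesic spaces $G_n$, so it is geodesic, and in particular locally connected. It contains an arc and has maps to graphs with arbitrarily small fibres, so its topological dimension is one.

Let $x,y\in X$, and let $(f_n,g_n)\in\M_n$ be centred at $(R_nx,R_ny)$. The maps $F_n=f_nR_n$ and $H_n=g_nR_n$ are $L$-Lipschitz. Their two compositions move points by at most $(L+7)\eps_n$, and $d(H_n(y),x)\leq8\eps_n$. By Lemma \ref{lem:AA}, $X$ is $L$-transitive.

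Since $X$ contains a tripod, it is not a circle. By Anderson's theorem it is the Menger curve. Theorem \ref{thm:graphs}(a) now follows from Lemma \ref{lem:graphs}.
\end{proof}

We prove the proposition by induction. For $n=0$, take the single matching with $f=g=0$ and the single pair $(G_0,G_0)$. From now on we assume that $G_n$ and $\M_n$ satisfy (i) and (ii), and we write $\eps=\eps_n$.

\subsection{The piece associated to a matching}\label{sec:piece}

Since $\M_n$ is finite, we can choose subdivisions $U\subset V\subset W$ of $G_n$ with the following properties, {\em simultaneously for all matchings in $\M_n$}:
\begin{itemize}
\item the $U$-edges have length at most $\eps/L$, and all $A_i$ and $B_i$ are unions of $U$-cells;
\item $V$ is adapted to $(g,U)$;
\item $W$ is adapted to $(f,V)$.
\end{itemize}

Now fix one matching in $\M_n$, and put $P=W\cup g(V)$ and $Q=V\cup f(W)$. We construct a graph $Z$, called its {\em piece}, in which every point $z$ carries a {\em label} $(\pi(z),r(z))\in G_n\times G_n$. Start with the disjoint union of the following graphs.
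\begin{itemize}
\item The {\em base}, which is $G_n$ itself. The point $q$ has label $(g(q),q)$.
\item The {\em sheet}, which is a copy $\sigma(G_n)$ of $G_n$ where each $W$-edge $e$ is given the larger of the lengths of $e$ and $f(e)$. The point $\sigma(p)$ has label $(p,f(p))$.
\item For each $i$ and each $q\in Q\cap B_i$, the {\em row} $(i,q)$. It is a copy of the tree $\widetilde A_i$ with all lengths divided by $L$. A point above $p$ has label $(p,q)$.
\item For each $i$ and each $p\in P\cap A_i$, the {\em column} $(i,p)$. It is a copy of the tree $\widetilde B_i$. A point above $q$ has label $(p,q)$.
\end{itemize}
Consider the finite set
$$\Lambda=(P\times Q)\ \cup\ \{(g(q),q):q\in Q\}\ \cup\ \{(p,f(p)):p\in P\}.$$
Whenever two distinct points have the same label and this label lies in $\Lambda$, join them by a new edge of length $\eps$, on which the label is constant. We call these edges {\em struts}. There are finitely many of them, and this completes the definition of $Z$.

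The maps $r$ and $\pi$ are PL. Their speeds are bounded as follows:
$$\begin{array}{c|ccccc}
 &\text{base}&\text{sheet}&\text{rows}&\text{columns}&\text{struts}\\ \hline
r&1&1&0&1&0\\
\pi&L&1&L&0&0
\end{array}$$
The speed of $\sigma$ is the larger of $1$ and the speed of $f$. Thus it is at most $L$ everywhere, and equals $1$ wherever $f$ is constant.

The rows and columns are there to connect the fibres of $r$ and $\pi$.

\begin{lemma}\label{lem:fibres}
Let $z\in Z$.
\begin{enumerate}
\item[(a)] If $r(z)$ lies in a $V$-cell $b$, then $z$ is joined to the base by a path in $r^{-1}(b)$ of length at most $6\eps$.
\item[(b)] If $\pi(z)$ lies in a $U$-cell $a$, then $z$ is joined to the sheet by a path in $\pi^{-1}(a)$ of length at most $404\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $z$ is in the row $(i,q)$. This row has diameter at most $2\eps$, and $r$ is constant on it. Since $g(q)\in A_i$, it contains a point labelled $(g(q),q)$, from which a strut leads to the base. The total length is at most $3\eps$.

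Suppose that $z$ is in the column $(i,p)$. Moving by at most $\eps$ towards the centre of the tree, we reach a point labelled $(p,q)$ with $q\in V\cap b\cap B_i$. A strut leads from there to the row $(i,q)$. The total length is at most $5\eps$.

Suppose that $z=\sigma(p)$ is in the sheet. By (\ref{eq:adapted}), $f$ maps the smallest $W$-cell containing $p$ into $b$. Moving by at most $L\cdot\eps/L$ in the copy of this cell, we reach $\sigma(p')$ with $p'\in W$. Choose $i$ with $p'\in A_i$. Then $q=f(p')$ belongs to $Q\cap B_i\cap b$, and a strut leads to the row $(i,q)$. The total length is again at most $5\eps$.

If $z$ is in a strut, first move to one of its ends.

(b) The argument is symmetric. The column $(i,p)$ has diameter at most $400\eps$, and $\pi$ is constant on it. Since $f(p)\in B_i$, it contains a point labelled $(p,f(p))$, from which a strut leads to the sheet. This costs at most $401\eps$.

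From a point of the row $(i,q)$, move by at most $\eps$ to a point labelled $(p,q)$ with $p\in U\cap a\cap A_i$, and take a strut to the column $(i,p)$. From a point $q$ of the base, use (\ref{eq:adapted}) to move by at most $\eps$ within $g^{-1}(a)$ to some $q'\in V$. Choose $i$ with $q'\in B_i$. Then $p=g(q')\in P\cap A_i\cap a$, and a strut leads to the column $(i,p)$. Both cases cost at most $403\eps$, and starting in a strut adds at most $\eps$.
\end{proof}

We now define $G_{n+1}$. Take {\em two} copies of the piece of each matching in $\M_n$, and glue all of them along their bases. The maps $r$ combine to a $1$-Lipschitz retraction $r:G_{n+1}\to G_n$. By Lemma \ref{lem:fibres}(a), $G_{n+1}$ is connected and (iii) holds.

An embedded circle in $G_{n+1}$ either contains a strut or lies in the base or in a sheet, because rows and columns are trees. In each case its length is at least $\eps=10\eps_{n+1}$, which proves (i). Every point of $V$ carries a strut, so $G_1$ has a point of valence at least $3$.

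\subsection{Matchings at the next scale}

It remains to construct $\M_{n+1}$. The two maps exchange their roles at each step, so we shall produce a matching centred at $(y,x)$ from one centred at $(r(x),r(y))$.

\begin{lemma}\label{lem:next}
For all $x,y\in G_{n+1}$ there is a matching $(f',g')$ of level $n+1$ on $G_{n+1}$ such that $f'$ is constant on $B(y,\eps)$ and $g'$ is equal to $y$ on $B(x,\eps/3)$.
\end{lemma}

Since $2\eps_{n+1}<\eps/3$, such a matching is centred at every pair $(y',x')$ with $d(y,y')\leq\eps_{n+1}$ and $d(x,x')\leq\eps_{n+1}$. By compactness, finitely many of them satisfy (ii). So the lemma completes the proof of Proposition \ref{prop:tower}.

\begin{proof}
Put $\bar x=r(x)$ and $\bar y=r(y)$, and let $(f,g)\in\M_n$ be centred at $(\bar x,\bar y)$. Among the two copies of its piece, choose one, $Z$, such that $y\notin Z\setminus G_n$. Below, $\pi$ and $\sigma$ refer to this copy.

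\medskip
\noindent{\em Step 1: the map $f'$.}
Define $f':G_{n+1}\to G_n$ to be $\pi$ on $Z$, and $g\circ r$ on all other pieces. The two formulas agree on the base, so $f'$ is PL and $L$-Lipschitz. Note that $f'\circ\sigma$ is the identity.

The ball $B(y,\eps)$ meets $Z\setminus G_n$ only in struts attached to the base, and on these $\pi=g\circ r$. Hence $f'=g\circ r$ on $B(y,\eps)$. As $r$ maps this ball into $B(\bar y,\eps)$, the map $f'$ is constant on it, with value
\begin{equation}\label{eq:value}
f'(y)=g(\bar y)\in B(\bar x,\eps).
\end{equation}

\noindent{\em Step 2: the pairs of subgraphs.}
Let $D$ be the union of the $U$-edges of $G_n$ which meet the ball of radius $\eps$ about $\bar x$. Let $\mathcal E$ be the family consisting of $D$ and the remaining $U$-edges. For every $E\in\mathcal E$,
$$|E|\leq4\eps\qquad\text{and}\qquad|\sigma(E)|\leq4\eps .$$
Indeed, $U$-edges and their images under $\sigma$ have length at most $\eps$, and $\sigma$ has speed $1$ on that ball, where $f$ is constant. Put
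$$A'_E=f'^{-1}(E),\qquad B'_E=r^{-1}(E).$$
Both families cover $G_{n+1}$, and $f'(A'_E)\subset E\subset B'_E$.

The subdivision $V$ is common to all pieces, so Lemma \ref{lem:fibres}(a) shows that $B'_E$ is a subgraph, with
$$|B'_E|\leq|E|+12\eps\leq160\,\eps_{n+1}.$$

Next let $z\in A'_E$, and let $a\subset E$ be a $U$-cell containing $f'(z)$. If $z\notin Z$, let $b$ be the smallest $V$-cell containing $r(z)$. Then $g(b)\subset a$ by (\ref{eq:adapted}). Lemma \ref{lem:fibres}(a), applied in the piece containing $z$, joins $z$ to the base by a path of length at most $6\eps$ in $r^{-1}(b)$. This path lies in $f'^{-1}(a)$. Once in $Z$, we apply Lemma \ref{lem:fibres}(b). Altogether $z$ is joined to $\sigma(E)$ within $A'_E$ by a path of length at most $410\eps$. So $A'_E$ is a subgraph, and
$$|A'_E|\leq|\sigma(E)|+820\eps\leq824\eps\leq L\eps_{n+1}.$$

\noindent{\em Step 3: the map $g'$.}
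We take $g'=\kappa\circ r$, where $\kappa:G_n\to G_{n+1}$ is a modification of $\sigma$ near $\bar x$. By (\ref{eq:value}), both $y$ and $\sigma(\bar x)$ belong to $A'_D$. Let $\gamma:[0,1]\to A'_D$ be a PL path from $y$ to $\sigma(\bar x)$, of speed at most $824\eps$.

By (i), the ball of radius $\eps$ about $\bar x$ in $G_n$ is a tree. For $p$ in this ball, let $p_s$ denote the point at distance $s\eps$ from $\bar x$ on the segment from $\bar x$ to $p$. For $p\in G_n$, write $d(p,\bar x)=t\eps$ and set
$$\kappa(p)=\begin{cases}
y& \text{if } t\leq 1/3,\\
\gamma(3t-1)&\text{if } 1/3\leq t\leq 2/3,\\
\sigma(p_{3t-2})&\text{if } 2/3\leq t\leq 1,\\
\sigma(p)&\text{if } t\geq1.
\end{cases}$$
This map is PL. Its speeds in the four regions are at most $0$, $3\cdot824$, $3$ and $L$ respectively. For the third region we use once more that $\sigma$ has speed $1$ on the ball. Thus $\kappa$ and $g'$ are $L$-Lipschitz, and $g'=y$ on $B(x,\eps/3)$.

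Finally, $g'(B'_E)=\kappa(E)$. If $E\neq D$, this is $\sigma(E)\subset A'_E$. If $E=D$, it is contained in $\gamma([0,1])\cup\sigma(D)\subset A'_D$. So $f'$, $g'$ and the pairs $(A'_E,B'_E)$ form a matching of level $n+1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:doubling} and \ref{thm:graphs}(b)}\label{sec:doubling}

Throughout this section, $N=100$.

\subsection{Double covers which are invariant under flips}

Let $T$ be a closed connected triangulated surface. Let $P(T)$ be the set of vertices of $T^{(5)}$ which are not vertices of $T$. It has four points in each open edge and six in each open triangle. We can therefore pair its points by disjoint arcs, called {\em slits}, each contained in one open edge or one open triangle. Cut two copies of $|T|$ along the slits and glue them crosswise. We obtain a double cover $E(T)\to|T|$, branched exactly over $P(T)$.

\begin{lemma}\label{lem:lift}
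Up to isomorphism, $E(T)$ does not depend on the slits. For every $m\geq1$, every move $|T|\to|T'|$ lifts to a homeomorphism $E(T^{(m)})\to E(T'^{(m)})$.
\end{lemma}

\begin{proof}
The cover is determined by which loops in the complement of the branch set lift to loops. These are the loops which cross the slits an even number of times. Suppose that two systems of arcs with the same endpoints differ only inside disjoint open discs. Their sum is then a mod $2$ cycle which bounds in the surface, so every loop meets it an even number of times, and the two systems define the same cover.

The slits inside edges are forced, and open triangles are discs. This proves the first claim, and the second one for simplicial isomorphisms. A flip map sends $P(T^{(m)})$ onto $P(T'^{(m)})$. The image of a system of slits for $T^{(m)}$ agrees with a suitable system for $T'^{(m)}$ outside the open rhombus, which is a disc. So the flip map lifts.
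\end{proof}

\subsection{The space $Y$}\label{sec:Y}

Fix an infinite set $J\subset\N=\{0,1,\ldots\}$, and put $j_n=|J\cap[0,n)|$. Let $T_0$ be the quotient of the tiling of the plane by unit equilateral triangles by ten times its lattice of translations. It is a flat torus with $200$ triangles. Define inductively
$$T_{n+1}=\begin{cases}T_n^{(N)}&\text{if } n\notin J,\\
\text{the lift of $T_n^{(N)}$ to $E(T_n)$}&\text{if } n\in J.\end{cases}$$
This makes sense since $5$ divides $N$. The branch points at step $n$ are pairwise non-adjacent vertices of $T_n^{(N)}$, and are not vertices of $T_n$. Consequently $T_n$ is a simplicial complex whose vertices have degree $6$ or $12$. It has $200\,N^{2n}2^{j_n}$ triangles, of side $N^{-n}$.

Write $p:|T_{n+1}|\to|T_n|$ for the projections. Let $Y$ be their inverse limit, with projections $q_n:Y\to|T_n|$. For $x,y\in Y$, let $d_n(x,y)$ be the distance between $q_n(x)$ and $q_n(y)$. Then
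$$d_n\leq d_{n+1}\leq d_n+2N^{-n}.$$
For the second inequality, lift a geodesic and, if it ends on the wrong sheet, make a detour through a nearest branch point. Hence $d=\lim d_n$ is a distance inducing the topology of $Y$, and
\begin{equation}\label{eq:close}
d_n\leq d\leq d_n+3N^{-n}.
\end{equation}
So $(Y,d)$ is the Gromov--Hausdorff limit of the surfaces $|T_n|$, and it is geodesic.

Slits pull back to slits. Therefore, for $m>n$, the surface $|T_m|$ is the fibre product over $|T_n|$ of the covers $E\bigl(T_n^{(N^{j-n})}\bigr)$, where $j\in J\cap[n,m)$. This has two consequences.
\begin{itemize}
\item By Lemma \ref{lem:lift}, every move $h:|T_n|\to|T_n|$ lifts compatibly to all $|T_m|$ with $m\geq n$, and so to $Y$. We choose such lifts and still call them $h$. They are piecewise affine on each $|T_m|$, with the same derivatives as $h$.
\item The deck group $(\Z/2\Z)^J$ acts on $Y$ by isometries, transitively on each fibre of $q_0$.
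\end{itemize}
The simplicial automorphisms of $T_0$ act transitively on its triangles. Thus all points of $Y$ above barycentres of triangles of $T_0$ are equivalent under isometries of $Y$. We fix one of them, $o$.

\subsection{Pushing a star into a triangle}

By a {\em star} we mean the union of the closed triangles around a vertex. In $T_n$ it is a disc with at most $13$ vertices. The next lemma allows the centre of the star to be a cone point.

\begin{lemma}\label{lem:push}
There is an absolute constant $K$ with the following property. Let $n\geq1$, let $\omega$ be a star of $T_n$, and let $\delta$ be a triangle of $\omega$. Then there are a star $\omega'$ of $T_{n-1}$, a triangle $\delta'$ of $\omega'$, and a $K$-bi-Lipschitz move $h:|T_n|\to|T_n|$ such that:
\begin{enumerate}
\item[(1)] $h$ is the identity outside $p^{-1}(\omega')$;
\item[(2)] $p(h(\omega))\subset\delta'$;
\item[(3)] $h$ is isometric on $\delta$, and $p\circ h$ sends the barycentre of $\delta$ to that of $\delta'$.
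\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that the edges of $T_{n-1}$ have length $1$. Let $v$ be a vertex of $T_{n-1}$ nearest to the projection of the centre of $\omega$. Let $\omega'$ be the star of $v$, and let $\delta'$ be any of its triangles. Shrink $\omega'$ towards $v$ by the factor $1-1/N$, and let $S\subset|T_n|$ be the preimage of the resulting disc.

The boundary of this disc contains no branch point of $p$. If $p$ is a double cover, its interior contains some. So $S$ is a connected surface with boundary, made of at most $24N^2$ triangles of $T_n$. It contains $\omega$ in its interior, because $p(\omega)$ lies within $1/\sqrt3+1/N<0.6$ of $v$, while the disc contains the ball of radius $0.8$ about $v$.

Use barycentric coordinates on $\delta'$ which sum to $100$. The three permutations of $(34,33,33)$ span a triangle of $T_{n-1}^{(N)}$ with the same barycentre as $\delta'$. Let $\delta^*$ be a triangle of $T_n$ above it. The coordinates of branch points are multiples of $20$. Hence the triangles whose vertices lie within five edges of a given vertex of $\delta^*$ form a regular hexagon $\Delta$. It lies in the interior of $S$, it satisfies $p(\Delta)\subset\delta'$, and it has $61$ interior vertices.

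Choose an orientation preserving topological embedding $\iota$ of $\omega$ in the interior of $\Delta$ with two properties. First, $\iota$ maps $\delta$ affinely onto $\delta^*$. Second, the vertices of $T_n$ lying in $\iota(\omega)$ are exactly the images of the vertices of $\omega$. This is possible since $\omega$ has at most $13$ vertices. Complete the edges of $\iota(\omega)$ to a triangulation of $\Delta$, without changing the vertex set or the boundary edges, and keep $T_n$ outside $\Delta$. Making all triangles equilateral, we obtain a triangulated surface $T'$. We parametrize $\iota$ so that it is a simplicial isomorphism onto a subcomplex of $T'$.

Removing from $S$ the interior of $\omega$, or that of $\iota(\omega)$, gives two connected surfaces with the same number of interior vertices. There is a homeomorphism between them which is the identity on $\partial S$, equals $\iota$ on $\partial\omega$, and sends vertices onto vertices. By Lemma \ref{lem:flips}, there is a move $h_1:|T_n|\to|T'|$ which is the identity outside $S$ and equals $\iota$ on $\omega$. Apply the same lemma to the two triangulations of the annulus between $\partial\delta^*$ and $\partial\Delta$. We get a move $h_2:|T'|\to|T_n|$ which is the identity on $\delta^*$ and outside $\Delta$.

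The move $h=h_2h_1$ is the identity outside $S$, maps $\omega$ into $\Delta$, and maps $\delta$ isometrically onto $\delta^*$. So it satisfies (1), (2) and (3).

Up to isomorphism there are only finitely many configurations $(S,\omega,\delta,\Delta,\delta^*)$. Fixing one sequence of flips for each of them, we obtain a uniform constant $K$.
\end{proof}

\begin{proposition}\label{prop:Y}
The space $Y$ is $K^4$-transitive, whatever the choice of $J$.
\end{proposition}

\begin{proof}
Let $x\in Y$ be such that, for some $M\geq 1$, the point $q_M(x)$ is the barycentre of a triangle $\delta_M$ of $T_M$. Choose a star $\omega_M\supset\delta_M$. For $n=M,M-1,\ldots,1$, apply Lemma \ref{lem:push} to $(\omega_n,\delta_n)$ to obtain $(\omega_{n-1},\delta_{n-1})$ and a move $h_n$ of $|T_n|$. Put
$$H=h_1\circ h_2\circ\cdots\circ h_M .$$
By (3) and induction, $H(x)$ lies above the barycentre of $\delta_0$.

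We claim that $H$ is $K^2$-bi-Lipschitz. It is enough to bound the derivative of $H$, and its inverse, at almost every point $z$ of $|T_M|$. The same bounds then hold on every $|T_m|$ with $m\geq M$, and hence on $Y$. Put $z_M=z$ and $z_{n-1}=p(h_n(z_n))$. In flat charts, the derivative of $H$ at $z$ is the product of the derivatives $Dh_n(z_n)$.

Let $n$ be the largest index, if there is one, for which $Dh_n(z_n)$ is not an isometry. By (1), $z_n$ belongs to $p^{-1}(\omega_{n-1})$, and so does $h_n(z_n)$. Thus $z_{n-1}\in\omega_{n-1}$. Applying (2) repeatedly, we get $z_m\in\delta_m$ for every $m\leq n-2$. By (3), $Dh_m(z_m)$ is an isometry for all these $m$. So at most two factors, those of indices $n$ and $n-1$, fail to be isometries. This proves the claim.

Composing $H$ with an isometry, we obtain a $K^2$-bi-Lipschitz homeomorphism sending $x$ to $o$. By (\ref{eq:close}), the points $x$ considered here are dense in $Y$. Lemma \ref{lem:AA} extends the conclusion to every $x\in Y$, and the proposition follows.
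\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
By Proposition \ref{prop:Y}, it remains to check the statements on cohomology and dimension.

The projections between the surfaces $|T_n|$ have nonzero degree, so they are injective on rational cohomology. The group $\check H^*(Y;\Q)$ is the direct limit of the groups $H^*(|T_n|;\Q)$. Since $J$ is infinite, the Riemann--Hurwitz formula shows that the genus of $|T_n|$ tends to infinity. Hence $\check H^1(Y;\Q)$ is infinite dimensional, which is impossible for a compact manifold. Also $\check H^2(Y;\Q)\neq0$. As $Y$ is an inverse limit of surfaces, its topological dimension is exactly $2$.

By (\ref{eq:close}), the preimage in $Y$ of a triangle of $T_n$ has diameter at most $4N^{-n}$. Since degrees are bounded, a ball of radius $N^{-n}$ in $Y$ projects into a bounded number of triangles of $T_n$, and therefore of $T_{n+2}$. So $Y$ is doubling. Moreover $Y$ is covered by $200\,N^{2n}2^{j_n}$ sets of diameter at most $4N^{-n}$. If we choose $J$ of density zero, its Hausdorff dimension is at most $2$, and hence equal to $2$.
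\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(b)]
Let $X_n$ be the $1$-skeleton of $T_n$, with edges of length $1$. Its degree is at most $12$. A segment crossing an equilateral triangle can be replaced by a path in the boundary which is at most twice as long. Together with (\ref{eq:close}), this shows that $X_n$ is quasi-isometric to $(Y,N^nd)$ with uniform constants. By Lemma \ref{lem:graphs}, the sequence is roughly transitive, and a subsequence has a scaling limit homeomorphic to $Y$.

Projecting to $|T_0|$ gives $\diam X_n\geq N^n$. Hence
$$|X_n|\leq200\,N^{2n}2^{j_n}\leq200\cdot2^{j_n}(\diam X_n)^2 .$$
Choose the infinite set $J$ so sparse that $200\cdot2^{j_n}\leq\inf_{t\geq N^n}u(t)/t^2$ for all large $n$. Then $|X_n|\leq u(\diam X_n)$, after discarding finitely many terms.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Does the Menger curve carry a uniformly bi-Lipschitz transitive geodesic distance which is doubling, or at least of finite Hausdorff dimension? In \S\ref{sec:piece} we attach a full copy of $G_n$ for each matching, and this is very expensive.
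\item Is there, for every $L>1$, a compact $L$-transitive geodesic space of finite dimension which is not a manifold? We made no attempt to optimize $10^4$, but our argument needs to compress the rows by a definite factor.
\item Does Theorem \ref{thm:Menger} extend to the Menger compacta of higher dimension?
\item Neither of our examples is locally contractible. Is a compact, finite dimensional, locally contractible, uniformly bi-Lipschitz transitive geodesic space a manifold?
\end{itemize}

\end{document}
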